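\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\HH}{\mathscr H}
\newcommand{\Hh}{\widehat{\mathscr H}}
\newcommand{\LL}{\mathscr L}
\newcommand{\OO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\s}{\mathfrak s}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\res}{res}

\title[Representation type in type $B$]
{The representation type of Hecke algebras of type $B$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
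We give a short proof, over any field, of the theorem of Ariki and
Mathas which says when an Iwahori--Hecke algebra of type~$B$ with
$q\ne\pm1$ has finite representation type. Both implications are read
off from the eigenvalues of the Jucys--Murphy elements in a semisimple
deformation. No categorification, grading or sum formula is needed.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to prove the main theorem of Ariki and
Mathas~\cite{AM} by elementary means. That theorem classifies the Hecke
algebras of type~$B$ which have only finitely many indecomposable
modules.

Given units $q$ and $Q$ in a commutative ring, the {\sf Iwahori--Hecke
algebra} of type~$B_n$ over this ring is generated by
$T_0,\dots,T_{n-1}$ subject to
\begin{gather*}
(T_0-1)(T_0-Q)=0,\qquad (T_i+1)(T_i-q)=0\quad(i\ge1),\\
T_0T_1T_0T_1=T_1T_0T_1T_0,\qquad
T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1}\quad(i\ge1),\\
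T_iT_j=T_jT_i\quad(|i-j|\ge2).
\end{gather*}
The more usual presentation has generator $-T_0$ and parameter $-Q$.

We work over an arbitrary field $K$ and write $e$ for the order of $q$
in $K^\times$, allowing $e=\infty$. If $Q$ is not a power of $q$, then a
Morita equivalence of Dipper and James~\cite{DJ} reduces the problem to
type~$A$, where it was solved by Uno~\cite{Uno}. So let $Q=q^f$.
Rescaling $T_0$ changes the sign of $f$, so we may take
$0\le f\le\frac e2$. Call the resulting $K$--algebra $\HH_n$.

\begin{Theorem}[{Ariki--Mathas \cite[Theorem 1.4]{AM}}]\label{main}
Let $K$ be any field, $3\le e\le\infty$ and $0\le f\le\frac e2$. The
algebra $\HH_n$ has finite representation type precisely when
$$n<\min\{e,2f+4\}.$$
\end{Theorem}

The case $f=\frac e2-1$ is the one from which Ariki and Mathas deduce
Uno's conjecture in type~$B$ for even $e$.

To obtain infinite type, the proof in \cite{AM} computes decomposition
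numbers from Ariki's theorem on canonical bases and then studies the
radical series of projective modules in six cases. To obtain finite type
it uses the Jantzen sum formula and Uno's calculation of
Auslander--Reiten sequences. Wada~\cite{Wada} extended the theorem to
Ariki--Koike algebras, and noted that finite type also follows from
Fayers' description of the blocks of weight at most one~\cite{Fayers}.
Ariki~\cite{A:blocks} later found the representation type of every block
of $\HH_n$, the case $f=0$ being due to Kakei; see \cite{ASW,LQ} for
higher levels. His result is finer than Theorem~\ref{main}, but it rests
on the Brundan--Kleshchev isomorphism, the graded dimension formula and
the Chuang--Rouquier derived equivalences.

We use none of these results. Apart from textbook facts, we need only
the cellularity of $\HH_n$, Hoefsmit's seminormal form and Gabriel's
theorem on algebras with radical square zero. We deform $\HH_n$ to a
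generically semisimple algebra $\Hh_n$ over $K[[t]]$ and prove two
criteria. By Proposition~\ref{finite}, $\HH_n$ has finite type if $t$
times each primitive central idempotent of the generic algebra lies in
$\Hh_n$. By Proposition~\ref{separate}, if $\HH_n$ has finite type then
certain families of tableaux are separated by a single Jucys--Murphy
element. Each of the two bounds in Theorem~\ref{main} then comes from a
list of three or four tableaux.

Several ideas are borrowed. From \cite{AM} we take the reduction to the
ranks $e$ and $2f+4$, the choice of block in these ranks, the use of
local endomorphism rings, and the use of Maya diagrams (attributed there
to a suggestion of Fomin). Lemma~\ref{maya}(ii) is equivalent to the main
estimate of \cite[\S6]{AM}, and we give it a shorter proof. Residue
idempotents go back to Murphy~\cite{Murphy}. They are used to cut out
local algebras in \cite{A:blocks}, where the local algebra behind our
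section~4 already appears. Proposition~\ref{finite} is a relative of
Brauer's theory of blocks of defect one, which Geck~\cite{Geck} carried
over to Hecke algebras; see also \cite{Rouquier}. As far as we know, the
two criteria in the form given here, and their use to prove
Theorem~\ref{main}, are new.

Sections~2 and~3 state the results which we quote and prove the two
criteria. Sections~4 and~5 treat $n\ge e$ and $n\ge2f+4$ respectively,
and section~6 treats all smaller~$n$.

\section{Preliminaries on algebras of finite type}

In this section $A$ is a finite dimensional $K$--algebra. Modules are
finitely generated right modules, and $A$ has {\sf finite type} if it has
finitely many indecomposable modules up to isomorphism.

\begin{Theorem}[{Gabriel; see \cite[Theorem X.2.6]{ARS}}]\label{Gabriel}
Suppose that $\Rad^2A=0$ and that the simple modules $D_1,\dots,D_l$ are
absolutely simple, with projective covers $P_1,\dots,P_l$. Form the
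{\sf separated graph}, which has vertices $1,\dots,l,1',\dots,l'$ and
$[\Rad P_i:D_j]$ edges between $i$ and $j'$. Then $A$ has finite type if
and only if each component of this graph is a Dynkin diagram of type $A$,
$D$ or $E$.
\end{Theorem}

The next lemma is standard.

\begin{Lemma}\label{descent}
Suppose that $A$ has finite type.
\begin{enumerate}
\item A subalgebra $A'$ which is a direct summand of $A$ as an
$(A',A')$--bimodule has finite type.
\item Let $\epsilon\ne0$ be an idempotent. If the $K$--algebra
$C=\epsilon A\epsilon$ is generated by commuting nilpotent elements
$y_1,\dots,y_l$, with $l\ge1$, then it is generated by one of them.
\end{enumerate}
\end{Lemma}

\begin{proof}
An $A'$--module $M$ is a summand of the restriction of $M\otimes_{A'}A$,
and a $C$--module $M$ is isomorphic to $(M\otimes_C\epsilon A)\epsilon$.
By the Krull--Schmidt theorem, $A'$ and $C$ have finite type. In (ii) the
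$y_k$ span $\Rad C/\Rad^2C$. This space has dimension at most one, since
otherwise $C$ would map onto $K[x,y]/(x,y)^2$, whose separated graph is a
double edge. So one $y_k$ spans it, and this $y_k$ generates~$C$.
\end{proof}

Set $\OO=K[[t]]$ and $F=K((t))$; a subscript $F$ denotes extension of
scalars. For the rest of this section $A=\Lambda/t\Lambda$, where
$\Lambda$ is a cellular $\OO$--algebra of finite rank such that
$\Lambda_F$ is semisimple. Write $S_\OO^\lambda$, $S_F^\lambda$ and
$S^\lambda$ for the cell modules of $\Lambda$, $\Lambda_F$ and $A$, and
refine the partial order on the labels $\lambda$ to a total order.

\begin{Theorem}[{Graham--Lehrer \cite[\S\S2--3]{GL}; see also
\cite[Chapter 2]{M:book}}]\label{cellular}\leavevmode
\begin{enumerate}
\item $\Lambda_F\cong\prod_\lambda\End_F(S^\lambda_F)$.
\item The simple $A$--modules $D^\mu$ are absolutely simple and are
indexed by a subset of the labels. The multiplicities
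$d_{\lambda\mu}=[S^\lambda:D^\mu]$ satisfy $d_{\mu\mu}=1$, and
$d_{\lambda\mu}=0$ for $\lambda<\mu$.
\item The projective cover $P^\mu$ of $D^\mu$ has a filtration with layers
$(S^\lambda)^{\oplus d_{\lambda\mu}}$, where $\lambda$ increases from the
top to the bottom.
\end{enumerate}
\end{Theorem}

Let $z_\lambda\in\Lambda_F$ be the primitive central idempotent belonging
to $S^\lambda_F$. As $\OO$ is complete, there is an idempotent
$\epsilon_\mu\in\Lambda$ with $\epsilon_\mu A\cong P^\mu$. Then
\begin{equation}\label{rank}
\dim_FS_F^\lambda\epsilon_\mu
=\operatorname{rank}_\OO S_\OO^\lambda\epsilon_\mu
=\dim_KS^\lambda\epsilon_\mu=d_{\lambda\mu}.
\end{equation}
Here is our first criterion.

\begin{Proposition}\label{finite}
Suppose that $A$ is a symmetric algebra and that $tz_\lambda\in\Lambda$
for every~$\lambda$. Then $A$ has finite type.
\end{Proposition}

\begin{proof}
Fix a simple module $D^\mu$. Since $A$ is symmetric,
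$\Soc P^\mu\cong D^\mu$. Let $\lambda$ be the largest label with
$d_{\lambda\mu}\ne0$. If $\lambda=\mu$ then $P^\mu=S^\mu$ contains $D^\mu$
only once, so $P^\mu$ is simple. Suppose that $\lambda>\mu$. Then
$d_{\lambda\mu}=1$, because $(S^\lambda)^{\oplus d_{\lambda\mu}}$ is a
submodule of $P^\mu$ and so has a simple socle.

We claim that $d_{\nu\mu}=0$ for $\nu\ne\lambda,\mu$. Put
$\epsilon=\epsilon_\mu$ and $C=\epsilon\Lambda\epsilon$. The ring $C$ is
local with residue field $K$, and $C/tC$ is symmetric, so the socle of
$C/tC$ is one dimensional. Let $\rho\in\{\lambda,\mu\}$. By \eqref{rank},
$C$ acts on $S^\rho_\OO\epsilon$ through an $\OO$--algebra homomorphism
$\theta_\rho\colon C\to\OO$. The element $tz_\rho\epsilon$ lies in $C$ by
hypothesis, and
$$(tz_\rho\epsilon)x=\theta_\rho(x)\,tz_\rho\epsilon
  \qquad\text{for all }x\in C.$$
As $\theta_\rho(\Rad C)\subseteq t\OO$, the image of $tz_\rho\epsilon$ in
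$C/tC$ lies in the socle. These two images are therefore linearly
dependent. Dividing a linear relation by $t$, we find $a,b\in K$, not
both zero, such that
$$u=(az_\lambda+bz_\mu)\epsilon\in C.$$
Now $\theta_\lambda(u)=a$ and $\theta_\mu(u)=b$, so $u\notin\Rad C$ and
$u$ is a unit of $C$. But $u$ annihilates $S^\nu_F\epsilon$ for
$\nu\ne\lambda,\mu$. Hence these spaces are zero, which is the claim.

Write $\mu^+=\lambda$. We have obtained an exact sequence
$$0\longrightarrow S^{\mu^+}\longrightarrow P^\mu
   \longrightarrow S^\mu\longrightarrow0.$$
In particular $\Soc S^{\mu^+}\cong D^\mu$, so the partially defined map
$\mu\mapsto\mu^+$ is injective. Denote its inverse by $\nu\mapsto\nu^-$.
Reading undefined modules as zero, we have
$[S^\nu]=[D^\nu]+[D^{\nu^-}]$ for all $\nu$. So if $P^\mu$ is not simple
then
$$[\Rad P^\mu/\Soc P^\mu]=[D^{\mu^-}]+[D^{\mu^+}].$$
This module is semisimple. Indeed, it would otherwise be uniserial of
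length two, and hence a quotient of $P^{\mu^-}$ or of $P^{\mu^+}$. This
is impossible, since the composition factors of $P^{\mu^-}$ have labels
$\le\mu$ and those of $P^{\mu^+}$ have labels $\ge\mu$.

Thus $A/\Soc A$ has radical square zero. In its separated graph no edge
joins $\mu$ to $\mu'$, and each vertex has at most one edge to a larger
label and at most one to a smaller label. The components are therefore
paths, and $A/\Soc A$ has finite type by Theorem~\ref{Gabriel}. Finally,
let $M$ be an indecomposable $A$--module with $M\Soc A\ne0$. Some map
$P^\mu\to M$ is non--zero on the socle, so it is injective. It splits
because $P^\mu$ is an injective module, and so $M\cong P^\mu$.
\end{proof}

\section{Results on the deformations of $\HH_n$}

The algebra $\HH_n$ has a basis $\{T_w\}$ indexed by the Weyl group
$W(B_n)$, and it is symmetric
\cite[Theorem 4.4.6 and Proposition 8.1.1]{GP}. For $m\le n$ the $T_w$
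with $w\notin W(B_m)$ span a bimodule complement to $\HH_m$ in $\HH_n$.
So Lemma~\ref{descent}(i) gives the following.

\begin{Corollary}\label{monotone}
If $\HH_n$ has finite type then so does $\HH_m$, for all $m\le n$.
\end{Corollary}

By a {\sf deformation} of $\HH_n$ we mean the Hecke algebra $\Hh_n$ over
$\OO$ with parameters $\hat q\equiv q$ and $\hat Q\equiv q^f\pmod t$ such
that
\begin{equation}\label{generic}
\hat q^{\,k}\ne1\quad(1\le k\le n)\qquad\text{and}\qquad
\hat Q\ne\hat q^{\,d}\quad(|d|<n).
\end{equation}
Fix a deformation. Then $\Hh_n/t\Hh_n=\HH_n$, and for $m\le n$ the
elements $T_0,\dots,T_{m-1}$ generate a deformation $\Hh_m$ of $\HH_m$,
with $\Hh_0=\OO$. The {\sf Jucys--Murphy elements} are $L_1=T_0$ and
$L_{k+1}=\hat q^{-1}T_kL_kT_k$, for $1\le k<n$. Let $\LL$ be the
$\OO$--subalgebra which they generate. Write $s_i=(i,i+1)\in\Sym_n$.

A {\sf bipartition} of $n$ is a pair of partitions
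$\lambda=(\lambda^{(1)},\lambda^{(2)})$ of total size $n$. Its
{\sf nodes} are the triples $(i,j,p)$ with $p\in\{1,2\}$ and
$1\le j\le\lambda^{(p)}_i$. The {\sf content} of $(i,j,p)$ is
$\hat q^{\,j-i}\hat Q^{\,p-1}\in\OO$, and its {\sf residue} is the class
of $j-i+(p-1)f$ in $I=\Z/e\Z$, where $I=\Z$ if $e=\infty$. So a node has
residue $r$ if and only if its content is congruent to $q^r$ modulo $t$.
A {\sf standard tableau} $\s$ of shape $\lambda$ numbers the nodes by
$1,\dots,n$, increasingly along the rows and down the columns of each
component. Let $c_\s(k)$ and $\res_\s(k)$ be the content and the residue
of the node numbered $k$.

\begin{Theorem}\label{facts}\leavevmode
\begin{enumerate}
\item {\rm(Ariki--Koike \cite[\S3]{AK})} The algebra $\LL$ is commutative,
$L_k$ commutes with $\Hh_{k-1}$, and $T_iL_k-L_{s_i(k)}T_i\in\LL$ for
$i\ge1$. Moreover $\Hh_n=\sum_{w\in\Sym_n}\LL T_w$.
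\item {\rm(Dipper--James--Mathas \cite[Theorem 3.26]{DJM})} The algebra
$\Hh_n$ is cellular, and its cell modules are indexed by the bipartitions
of $n$.
\item {\rm(Hoefsmit \cite{Hoefsmit}; see \cite{A:ss} and
\cite[\S2]{M:units})} The algebra $(\Hh_n)_F$ is semisimple, and
$S^\lambda_F$ has a basis $\{v_\s\}$, indexed by the standard tableaux of
shape $\lambda$, such that $v_\s L_k=c_\s(k)v_\s$.
\end{enumerate}
\end{Theorem}

So section~2 applies to $\Lambda=\Hh_n$, and an element of $(\Hh_n)_F$ is
determined by its action on $V=\bigoplus_\lambda S_F^\lambda$.

Only finitely many contents occur in the bipartitions of $n$, and
contents of different residues differ by a unit of $\OO$. By the Chinese
remainder theorem, for each $r\in I$ there is a polynomial
$g_r\in\OO[X]$ which is $1$ on the contents of residue $r$ and $0$ on the
others. For $\bi=(i_1,\dots,i_n)\in I^n$ set
$$E(\bi)=g_{i_1}(L_1)\cdots g_{i_n}(L_n)\in\LL.$$
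This idempotent projects $V$ onto the span of those $v_\s$ with
$\res_\s(k)=i_k$ for all $k$.

A {\sf residue class} is the set of all bipartitions with a given multiset
of residues. If $B$ is a residue class then summing the $E(\bi)$ over the
distinct orderings $\bi$ of this multiset shows that
\begin{equation}\label{class}
z_B=\sum_{\lambda\in B}z_\lambda\quad\text{belongs to }\Hh_n.
\end{equation}

\begin{Lemma}\label{span}
For $\bi,\bj\in I^n$, the space $E(\bi)\Hh_nE(\bj)$ is the sum of the
spaces $E(\bi)\LL T_wE(\bj)$ over those $w\in\Sym_n$ for which
$i_{w(k)}=j_k$ for all $k$.
\end{Lemma}

\begin{proof}
Let $w\in\Sym_n$ and $N=\sum_{\ell(u)<\ell(w)}\LL T_u$. By
Theorem~\ref{facts}(i) and induction on $\ell(w)$, we have
$T_wg(L_k)\equiv g(L_{w(k)})T_w$ modulo $N$, for all $g\in\OO[X]$.
If $i_{w(k)}\ne j_k$ then, modulo $E(\bi)NE(\bj)$,
$$E(\bi)T_wE(\bj)=E(\bi)T_w\,g_{j_k}(L_k)E(\bj)
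  \equiv E(\bi)g_{j_k}(L_{w(k)})T_wE(\bj)=0.$$
So all such $w$ can be removed from $\sum_wE(\bi)\LL T_wE(\bj)$, starting
with the longest.
\end{proof}

We can now prove the second criterion.

\begin{Proposition}\label{separate}
Let $0\le m<n$. Let $\nu$ be a bipartition of $m$ which is alone in its
residue class, and let $r_{m+1},\dots,r_n$ be distinct residues which do
not occur in~$\nu$. Let $\Sigma$ be the set of sequences
$(c_\s(m+1),\dots,c_\s(n))$, where $\s$ runs over the standard tableaux
with $n$ nodes in which $1,\dots,m$ fill $\nu$ and $\res_\s(k)=r_k$ for
$k>m$. If $\HH_n$ has finite type then one of the coordinates is
injective on $\Sigma$.
\end{Proposition}

\begin{proof}
We may assume that $\Sigma$ is not empty. We first work in $\Hh_m$, which
contains $z_\nu$ by \eqref{class}. Let $D^\mu$ be a composition factor of
$S^\nu$. Then $z_\nu$ acts as $1$ on $D^\mu$ and as $0$ on $S^\lambda$ for
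$\lambda\ne\nu$. So $d_{\lambda\mu}=0$ for $\lambda\ne\nu$, and hence
$\mu=\nu$. By \eqref{rank}, the idempotent $\epsilon_\nu\in\Hh_m$
satisfies $\epsilon_\nu=\epsilon_\nu z_\nu$ and
$\epsilon_\nu\Hh_m\epsilon_\nu=\OO\epsilon_\nu$.

The idempotent $\eta=\prod_{k>m}g_{r_k}(L_k)$ commutes with $\Hh_m$, and
$z_\nu\eta$ is the sum of those $E(\bi)$ for which $\bi$ is an ordering of
the residues of $\nu$ followed by $r_{m+1},\dots,r_n$. Each $r_k$ occurs
just once in such a sequence, so a permutation taking one of these
sequences to another lies in $\Sym_m$. By Lemma~\ref{span},
$z_\nu\eta\Hh_nz_\nu\eta\subseteq\Hh_m\,\OO[L_{m+1},\dots,L_n]$.
Putting $\epsilon=\epsilon_\nu\eta$, we obtain
$$C:=\epsilon\Hh_n\epsilon=\OO[L_{m+1},\dots,L_n]\epsilon.$$

The space $Vz_\nu\eta$ is spanned by the $v_\s$ with $\s$ as in the
statement. It is the direct sum of the joint eigenspaces $V_\sigma$ of
$L_{m+1},\dots,L_n$, for $\sigma\in\Sigma$. Each $V_\sigma$ is an
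$(\Hh_m)_F$--module on which $z_\nu$ acts as $1$. It is thus a non--zero
sum of copies of $S^\nu_F$, and so $V_\sigma\epsilon\ne0$. As $C_F$ acts
faithfully on $V\epsilon=\bigoplus_\sigma V_\sigma\epsilon$, it is the
algebra of all functions $\Sigma\to F$, and the $L_k\epsilon$ are the
coordinate functions.

Therefore $C/tC=\epsilon\HH_n\epsilon$ has dimension $|\Sigma|$. Let
$\Sigma_k$ be the set of values of the function $L_k\epsilon$. Then
$\prod_{c\in\Sigma_k}(L_k-c)\epsilon=0$, so the image $y_k$ of
$(L_k-q^{r_k})\epsilon$ in $C/tC$ satisfies $y_k^{|\Sigma_k|}=0$. The
$y_k$ commute and generate $C/tC$. If $\HH_n$ has finite type then one of
them generates $C/tC$, by Lemma~\ref{descent}(ii). For this $k$ we have
$|\Sigma|\le|\Sigma_k|$, as required.
\end{proof}

\section{The representation type when $n\ge e$}

\begin{Theorem}\label{e}
If $n\ge e$ then $\HH_n$ does not have finite type.
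\end{Theorem}

\begin{proof}
In view of Corollary~\ref{monotone}, take $n=e$. Put $\hat q=(1+t)q$ and
$\hat Q=\hat q^{\,e+f}$. As $\hat q$ has infinite order, these parameters
satisfy \eqref{generic}. We apply Proposition~\ref{separate} with $m=0$
and $(r_1,\dots,r_e)=(0,1,\dots,e-1)$.

In each shape below, number the first row of the first component, then
the first row of the second component, and then the remaining node if
there is one. This gives a standard tableau with residues
$0,1,\dots,e-1$. Its contents are powers of~$\hat q$, and the table
lists the exponents.
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{ll|l|c}
\text{shape}&&k=1,\dots,e-1&k=e\\\hline
\big((e),\varnothing\big)&&0,\dots,e-2&e-1\\
\big((e-1,1),\varnothing\big)&&0,\dots,e-2&-1\\
\big((f,1),(e-f-1)\big)&\text{if }f>0&
            0,\dots,f-1,\ e+f,\dots,2e-2&-1\\
\big(\varnothing,(e-1,1)\big)&\text{if }f=0&e,\dots,2e-2&e-1
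\end{array}$$
For each $f$ we obtain three elements of $\Sigma$. The first two differ
only in the last coordinate. Since $e\ge3$ and $f\le\frac e2$ we have
$f+1\le e-1$, so the third differs from both of them in coordinate $f+1$.
However, it agrees with one of them in the last coordinate. Hence no
coordinate is injective on $\Sigma$.
\end{proof}

\section{The representation type when $n\ge2f+4$}

When $n<e$ the parameters
\begin{equation}\label{Qdef}
\hat q=q,\qquad\hat Q=(1+t)q^f
\end{equation}
satisfy \eqref{generic}. We use this deformation from now on. A node of
residue $r$ then has content $q^r$ if it lies in the first component, and
$(1+t)q^r$ if it lies in the second.

\begin{Theorem}\label{2f+4}
If $n\ge2f+4$ then $\HH_n$ does not have finite type.
\end{Theorem}

\begin{proof}
Corollary~\ref{monotone} and Theorem~\ref{e} reduce us to the case
$n=2f+4<e$, in which $-1,0,\dots,f+1$ are distinct residues. Let $m=2f+2$
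and $\nu=\big((f+1),(1^{f+1})\big)$. The residues of $\nu$ are
$0,\dots,f$, each occurring twice. A bipartition with these residues has
no node of residue $-1$ or $f+1$. So its first component is a row and its
second is a column, each with at most $f+1$ nodes, and it must be $\nu$.

Proposition~\ref{separate} therefore applies with $r_{n-1}=-1$ and
$r_n=f+1$. We can put $n-1$ in either of the nodes $(2,1,1)$ and
$(f+2,1,2)$. Independently, we can put $n$ in either of the nodes
$(1,f+2,1)$ and $(1,2,2)$. Thus
$$\Sigma=\{q^{-1},(1+t)q^{-1}\}\times\{q^{f+1},(1+t)q^{f+1}\},$$
and neither coordinate is injective.
\end{proof}

\section{The cases of finite representation type}

It remains to check the hypothesis of Proposition~\ref{finite} when
$n<\min\{e,2f+4\}$. For a partition $\alpha$ and an integer $a$, the
{\sf Maya diagram}
$$M(\alpha,a)=\{\,a+\alpha_i-i\mid i\ge1\,\}$$
determines $\alpha$. For $k\in\Z$ let $N_k(\alpha,a)$ be the number of
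nodes $(i,j)$ of $\alpha$ with $a+j-i=k$. We write $\delta(P)=1$ if the
statement $P$ holds and $\delta(P)=0$ otherwise.

\begin{Lemma}\label{maya}
Let $\alpha$ and $\beta$ be partitions and let $a,b,k\in\Z$.
\begin{enumerate}
\item $N_k(\alpha,a)-N_{k+1}(\alpha,a)
        =\delta\big(k\in M(\alpha,a)\big)-\delta(k<a)$.
\item If $M(\alpha,a)\setminus M(\beta,b)$ has at least two elements then
$|\alpha|+|\beta|\ge2(b-a)+4$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Both sides of (i) vanish when $\alpha$ is empty. Adding a node $(i,j)$
with $a+j-i=h$ replaces $h-1$ by $h$ in the Maya diagram. On both sides
this adds $1$ for $k=h$, subtracts $1$ for $k=h-1$, and changes nothing
else.

For (ii), the complement of $M(\beta,b)$ in $\Z$ is
$\{\,b+j-1-\beta'_j\mid j\ge1\,\}$, where $\beta'$ is the conjugate
partition \cite[I.(1.7)]{Mac}. So each element of
$M(\alpha,a)\setminus M(\beta,b)$ gives a pair $(i,j)$ with
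$\alpha_i+\beta'_j=b-a+i+j-1$. Two elements give pairs $(i_1,j_1)$ and
$(i_2,j_2)$ with $i_1\ne i_2$ and $j_1\ne j_2$. Then $i_1+i_2\ge3$ and
$j_1+j_2\ge3$, so
\[|\alpha|+|\beta|\ge\alpha_{i_1}+\alpha_{i_2}+\beta'_{j_1}+\beta'_{j_2}
   \ge2(b-a)+4.\qedhere\]
\end{proof}

\begin{Theorem}\label{small}
If $n<\min\{e,2f+4\}$ then $tz_\lambda\in\Hh_n$ for every bipartition
$\lambda$ of~$n$, where $\Hh_n$ is the deformation \eqref{Qdef}.
Consequently, $\HH_n$ has finite type.
\end{Theorem}

\begin{proof}
Fix a residue class $B$ of bipartitions of $n$. We begin by lifting its
residues to integers. Set $a_1=0$. If $e=\infty$ set $a_2=f$ and $J=\Z$.
If $e$ is finite then, as $n<e$, there is an integer $h$ with $-e<h\le0$
whose residue does not occur in $B$. In this case set
$J=\{h,\dots,h+e-1\}$ and let $a_2$ be the element of $J$ congruent to
$f$. Then $a_2$ is $f$ or $f-e$, so in all cases $|a_2-a_1|\ge f$.

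Attach the integer $a_p+j-i$ to the node $(i,j,p)$. It lifts the residue
of the node. For $\mu\in B$ all of these integers lie in $J$. Indeed, when
$e$ is finite, the integers attached to a non--empty component
$\mu^{(p)}$ form an interval which contains $a_p\in J$ and avoids $h$ and
$h+e$. Hence $N_k(\mu^{(p)},a_p)$ is the number of nodes of residue $k$ in
$\mu^{(p)}$ if $k\in J$, and it is zero otherwise. In particular,
\begin{equation}\label{constant}
N_k(\mu^{(1)},a_1)+N_k(\mu^{(2)},a_2)
\quad\text{does not depend on }\mu\in B.
\end{equation}

Let $G$ be the additive group of functions $\phi\colon B\to\Z$ such that
$t\sum_{\mu\in B}\phi(\mu)z_\mu$ lies in $\Hh_n$. It contains the constant
functions by \eqref{class}. For $k\in J$ we have
$$z_B\sum_{l=1}^ng_k(L_l)\,(q^{-k}L_l-1)
   =t\sum_{\mu\in B}N_k(\mu^{(2)},a_2)\,z_\mu,$$
where the index of $g_k$ is read in $I$. To see this, apply both sides to
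$v_\s$: on the left, a node of residue $k$ contributes $0$ if it is in the
first component and $t$ if it is in the second. So $G$ contains the
function $\mu\mapsto N_k(\mu^{(2)},a_2)$ for every $k\in\Z$. By
\eqref{constant} it also contains $\mu\mapsto N_k(\mu^{(1)},a_1)$.

Of the two Maya diagrams $M(\mu^{(p)},a_p)$, let $X_\mu$ be the one with
the smaller $a_p$ (the first if $a_1=a_2$) and let $Y_\mu$ be the other.
Lemma~\ref{maya} gives us three facts.
\begin{itemize}
\item[(a)] By part (i), the function $\mu\mapsto\delta(k\in X_\mu)$ lies in
$G$ for every $k$.
\item[(b)] By part (i) and \eqref{constant}, the sets $X_\mu\cap Y_\mu$ and
$X_\mu\cup Y_\mu$ do not depend on $\mu\in B$. So $\mu\in B$ is
determined by $X_\mu\setminus Y_\mu$.
\item[(c)] By part (ii), $X_\mu\setminus Y_\mu$ has at most one element,
because $n<2|a_2-a_1|+4$.
\end{itemize}

Let $\lambda\in B$ and suppose that $X_\lambda\setminus Y_\lambda=\{k\}$.
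By (b), for each $\mu\in B$ the integer $k$ lies in exactly one of $X_\mu$
and $Y_\mu$. So $k\in X_\mu$ forces $X_\mu\setminus Y_\mu=\{k\}$ by (c),
and then $\mu=\lambda$ by (b). The function in (a) is therefore the
characteristic function of $\{\lambda\}$, and $tz_\lambda\in\Hh_n$.

By (b) at most one $\lambda\in B$ has
$X_\lambda\setminus Y_\lambda=\varnothing$. For this $\lambda$ the element
$tz_\lambda=tz_B-\sum_{\mu\in B\setminus\{\lambda\}}tz_\mu$ also lies in
$\Hh_n$. As $\HH_n$ is symmetric, Proposition~\ref{finite} now shows that
it has finite type.
\end{proof}

Theorems~\ref{e}, \ref{2f+4} and \ref{small} together prove
Theorem~\ref{main}.

\end{document}
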